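\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\def\R{\mathbb{R}} \def\E{\mathbb{E}} \def\P{\mathbb{P}}
\def\<{\langle} \def\>{\rangle}
\def\A{\mathcal{A}} \def\cH{\mathcal{H}} \def\Id{\mathrm{Id}}
\def\eps{\varepsilon} \def\m{\mathsf{m}}

\begin{document}

\title{\Large\bf Existence and joint H\"older continuity of local time for interacting branching measure-valued diffusions with measurable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Using a pathwise duality with Pucci's extremal equation, we show that an interacting branching measure-valued diffusion has a local time in dimensions $d\le3$ whenever its coefficients are bounded and its individual motion is uniformly elliptic. The coefficients, including those of a common noise, need only be measurable and may depend on the whole past of the population. With a positive branching rate, there is never a local time when $d\ge4$. Joint H\"older continuity is proved when the motion has H\"older coefficients, and also, in the natural clock, when it is isotropic and merely measurable. As an application we construct, for $d=2,3$, superprocesses whose diffusion coefficient is a function of their own local time.

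\medskip
\noindent{\bf 2020 Mathematics Subject Classification}: Primary 60J68, 60J55; Secondary 60H15, 35J60

\noindent{\bf Keywords and Phrases}: Measure-valued diffusions, interacting superprocesses, local time, measurable coefficients, Krylov estimate, joint H\"older continuity.
\end{abstract}

\section{Introduction}

Let $\{\mu_t:t\ge0\}$ be a stochastic process whose values are positive measures on $\R^d$. Write $\<\phi,\mu\>=\int\phi\,d\mu$, and let $O_J=\int_J\mu_s\,ds$ be the occupation measure of a time interval $J$. A jointly measurable random field $\Lambda_t^x\ge0$ is a local time of $\{\mu_t\}$ if, almost surely,
\begin{equation}\label{LT}
O_{[0,t]}(dx)=\Lambda_t^x\,dx\qquad\text{for every }t\ge0 .
\end{equation}

The model case is Super-Brownian motion. Its states have densities when $d=1$ (Konno and Shiga \cite{KS}) and are singular when $d\ge2$ (Dawson and Hochberg \cite{DH}). Averaging in time gains two dimensions. The local time exists when $d\le3$ (Iscoe \cite{Is}) and is jointly H\"older continuous (Sugitani \cite{Su}), whereas the occupation measure is singular when $d\ge4$ (see \cite{DIP,P02}).

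Local times were then obtained by Adler and Lewin \cite{AL} for super stable processes, by Krone \cite{Kro} for superdiffusions, by Ethier and Krone \cite{EK} for Fleming--Viot processes, and by Li and Xiong \cite{LX} for a purely atomic model on the line.

More recently, Dawson, Vaillancourt and Wang studied the existence \cite{DVW1} and the joint H\"older continuity \cite{DVW2} of the local time for the superprocesses with dependent spatial motion (SDSM) of Wang \cite{W}, whose particles are carried by a common noise. Cheng, Hong and Yao \cite{CHY} treated superprocesses whose growth rate is driven by a random environment. In these works the coefficients are fixed, regular functions. The proofs use estimates on a one-particle transition density together with explicit moment formulas.

Neither tool is available once the motion of a particle depends on the rest of the population, as in the models of Perkins \cite{P92} and M\'el\'eard and Roelly \cite{MR}. For rough coefficients one might even expect the critical dimension to change. In any dimension, a uniformly elliptic matrix can make the distance to a point behave like a Bessel process of dimension close to $1$. When $d=3$ the mean occupation density can then fail to be square integrable (Example \ref{ex:sharp}).

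Our main result (Theorem \ref{th:main}) is that the critical dimension does not change. Every solution of the martingale problem with bounded, predictable, uniformly elliptic coefficients has a local time when $d\le3$. If the branching rate is positive, no nonzero solution has one when $d\ge4$. We assume no continuity, no Markov property and no uniqueness. Theorem \ref{th:holder} gives joint H\"older continuity, again for fully interacting models. Corollary \ref{cor} uses it to put the local time into the diffusion coefficient. The results are stated in Section \ref{sec:main}.

The proof of existence, in Section \ref{sec:exist}, has two steps. First, It\^o's formula for the mean distance between two particles shows that the martingale part of the equation is a random element of the Sobolev space $H^{-2}$ when $d\le3$. This device resembles the interaction Morawetz inequality of \cite{CKSTT}. Second, with the sample point fixed, we test the equation against solutions of Pucci's equation, which are subsolutions for all admissible diffusion matrices at once.

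Duality with a fully nonlinear equation is not new. It underlies Krylov's estimate \cite{Kry} for \emph{expected} occupation measures, and the deterministic regularity results of \cite{BKR} and of Guerra, Rai\c{t}\u{a} and Schrecker \cite{GRS}; see also De Philippis and Rindler \cite{DR}. The new point is that it can be applied to each trajectory of a branching population. For a single particle the conclusion is false as soon as $d\ge2$.

Section \ref{sec:holder} deals with joint continuity. Three auxiliary proofs are postponed to Section \ref{sec:proofs}.

\section{Conditions, estimates and main results}\label{sec:main}

\subsection{Basic notation}

We write $M_0(\R^d)$ for the finite positive measures with the weak topology and $\lambda_0$ for Lebesgue measure. The words density and singular refer to $\lambda_0$. Open balls are $B(x,r)$ and $B_R=B(0,R)$, and $r_j=2^{-j}$. For symmetric matrices, $A:D=\mathrm{tr}(AD)$, and $\A_K$ is the set of those $A$ with $K^{-1}\Id\le A\le K\,\Id$.

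A function is in $C_b^2$ if it is $C^2$ and bounded together with its first two derivatives, and in $C_0^2$ if these all vanish at infinity. The norm of $L^p(\lambda_0)$ is $\|\cdot\|_p$, and $W^{k,p}$, $H^s$ are the usual Sobolev spaces. We put $e_\xi(x)=e^{i\xi\cdot x}$. The quadratic variation of a local martingale $Z$ is $[Z]$.

\subsection{Sufficient conditions}

Fix a filtered probability space satisfying the usual conditions and a separable real Hilbert space $\cH$. The coefficients are functions of $(t,\omega,x)$, measurable for the product of the predictable and Borel $\sigma$-fields. They consist of a symmetric individual diffusion matrix $a_t(x)$, a drift $b_t(x)\in\R^d$, a growth rate $g_t(x)\in\R$, a branching rate $\gamma_t(x)\ge0$, and common noise coefficients $h_t(x)=(h_t^1(x),\dots,h_t^d(x))\in\cH^d$ and $\nu_t(x)\in\cH$. Set
\[
\Gamma_t^{pq}=a_t^{pq}+(h_t^p,h_t^q)_{\cH},\qquad
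G_t\phi=\tfrac12\Gamma_t:D^2\phi+b_t\cdot\nabla\phi+g_t\phi .
\]
The next two hypotheses are in force throughout.

\begin{hyp}\label{H1}
The process $\{\mu_t\}$ is adapted and continuous in $M_0(\R^d)$, and $\mu_0$ is deterministic. For every $\phi\in C_c^\infty(\R^d)$,
\begin{equation}\label{MP}
Z_t(\phi):=\<\phi,\mu_t\>-\<\phi,\mu_0\>-\int_0^t\<G_s\phi,\mu_s\>\,ds
\end{equation}
is a local martingale with
\begin{equation}\label{QV}
[Z(\phi)]_t=\int_0^t\Big(\<\gamma_s\phi^2,\mu_s\>+\big\|\<h_s\cdot\nabla\phi+\nu_s\phi,\mu_s\>\big\|_{\cH}^2\Big)ds .
\end{equation}
\end{hyp}

\begin{hyp}\label{H2}
There are stopping times $S_K$, defined for all large integers $K$ and increasing to $\infty$, such that for $t\le S_K$ and all $x$,
\[
a_t(x),\ \Gamma_t(x)\in\A_K,\qquad |b_t(x)|+|g_t(x)|+\gamma_t(x)+\|\nu_t(x)\|_{\cH}\le K .
\]
\end{hyp}

We use three standard consequences. First, by bounded pointwise approximation, (\ref{MP}) and (\ref{QV}) extend to $\phi\in C_b^2$. Second, let $\phi_s$ be an adapted process which is continuous in $C_0^2$ and continuously differentiable for the supremum norm. Freezing it along finer and finer partitions of time shows that
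\begin{equation}\label{MPt}
\<\phi_t,\mu_t\>-\<\phi_0,\mu_0\>-\int_0^t\<\partial_s\phi_s+G_s\phi_s,\mu_s\>\,ds
\end{equation}
is a continuous local martingale. Its quadratic variation is (\ref{QV}) with $\phi_s$ in place of $\phi$. Third, the choice $\phi=1$ and the inequalities of Burkholder and Gronwall give, for $n\ge1$,
\begin{equation}\label{mass}
\E\sup_{t\le S_K\wedge T}\<1,\mu_t\>^n\le C(n,K,T)\,\m^n,\qquad \m:=1+\<1,\mu_0\> .
\end{equation}

\noindent{\bf Remark:} The SDSM of \cite{DVW1,DVW2} has $\cH=L^2(\lambda_0)$, $h^p(x)=h_p(\cdot-x)$ with $h_p$ integrable and Lipschitz, a fixed Lipschitz matrix $a$, a constant $\gamma$, and $b$, $g$, $\nu$ equal to zero. The ellipticity assumed there, applied to two particles at the same site, gives the lower bound on $a$.

Tempered infinite measures are covered as well. If $I_m(x)=(1+|x|^2)^{-m/2}$ and $I_m\mu_t$ is continuous in $M_0(\R^d)$, then $I_m\mu_t$ satisfies both hypotheses with the same $a$ and $h$, because $|\nabla I_m|+|D^2I_m|\le CI_m$.

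Ellipticity of $\Gamma$ alone would not suffice. With $a=0$ and $h$ constant, $\mu_t$ can be a single atom following a Brownian path.

\medskip
Continuity of the local time needs something more, as a classical operator shows.

\begin{example}\label{ex:sharp}
Let $d\ge2$, $\ell>0$ and $a(x)=\Id+\ell\,xx^T/|x|^2$, with all other coefficients zero. Put $\delta=1+(d-1)/(1+\ell)$. On radial functions, $a:D^2\phi=(1+\ell)r^{1-\delta}(r^{\delta-1}\phi')'$. By rotation invariance, $\mu_t=|x|^{\delta-d}dx$ is therefore a stationary solution. Its local time $t|x|^{\delta-d}$ belongs to $L^q_{\rm loc}$ only for $q<d/(d-\delta)$. This threshold decreases to $d/(d-1)$ as $\ell\to\infty$.
\end{example}

The last hypothesis is used only for joint continuity.

\begin{hyp}\label{H3}
One of the following holds.

{\rm(a)} $h=0$ and $a_t(x)=\alpha_t(x)\Id$, where the scalar $\alpha$ is merely measurable.

{\rm(b)} There is $\beta\in(0,1]$ such that, almost surely, $h$ is continuous in $(t,x)$ and
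\[
|\Gamma_t(x)-\Gamma_s(y)|\le C\big(|x-y|+|t-s|^{1/2}\big)^\beta
\]
on each compact set, with a random constant $C$. In this case we put $\alpha=1$.
\end{hyp}

The SDSM satisfies (b) with $\beta=1$. A mean field coefficient $\Gamma_t(x)=F(x,\<k(x,\cdot),\mu_t\>)$, with $F$ Lipschitz and $k\in C_b^\infty$, satisfies the inequality in (b) for every $\beta<1$, by Kolmogorov's criterion. In both (a) and (b), the coefficients $b$, $g$, $\gamma$, $\nu$ remain merely measurable.

\subsection{Sharp estimates}

Let $d\ge2$. Pucci's operator $\mathcal M(D)=\inf_{A\in\A_K}\frac12A:D$ is concave and uniformly elliptic. We rely on the following published facts. If $B$ is a ball and $f\in C^\infty(\overline B)$, there is $v\in C^2(B)\cap C(\overline B)$ with $\mathcal M(D^2v)=f$ in $B$ and $v=0$ on $\partial B$ (the Evans--Krylov theory; see \cite[Chapter 17]{GT} and \cite{CC}). For $d\le p<\infty$ and balls $B'\Subset B''\subset B$, it satisfies
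\begin{equation}\label{W2p}
\|v\|_{L^\infty(B)}\le C\|f\|_{L^d(B)},\qquad
\|v\|_{W^{2,p}(B')}\le C\big(\|v\|_{L^\infty(B'')}+\|f\|_{L^p(B'')}\big),
\end{equation}
where $C$ depends only on $d$, $K$, $p$ and the balls. The first bound is the Aleksandrov--Bakelman--Pucci inequality. The second is due to Caffarelli for $p>d$ \cite[Theorem 7.1]{CC} and to Escauriaza \cite{Es} for $p=d$.

The three lemmas below are proved in Section \ref{sec:proofs}. The first replaces the Green function.

\begin{lemma}\label{le:pucci}
Let $2\le d\le p<\infty$ and $R>0$. There is $C=C(d,K,p,R)$ such that every nonnegative $f\in C_c^\infty(B_R)$ admits $u\in C_c^2(B_{R+2})$ with $\|u\|_{W^{2,p}}\le C\|f\|_p$ and
\[
\tfrac12A:D^2u(x)\ge f(x)-C\|f\|_p\qquad\text{for all }x\in\R^d,\ A\in\A_K .
\]
\end{lemma}

The second replaces the heat kernel. Part (a) reflects the anomalous exponent of Barenblatt's equation \cite{KPV}.

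\begin{lemma}\label{le:profile}
Let $d=2$ or $3$. Consider the following conditions on a smooth function $F>0$:
\begin{equation}\label{prof1}
F(y)\le C_0(1+|y|)^{-\kappa},\qquad (1+|y|)|\nabla F|+|D^2F|\le C_0F,
\end{equation}
\begin{equation}\label{prof2}
-y\cdot\nabla F-A:D^2F\ge(\kappa+4\eps)F .
\end{equation}

{\rm(a)} There are $\kappa\in(d-2,2)$, $\eps>0$, $C_0$ and a single $F$, depending only on $d$ and $K$, for which they hold with every $A=\alpha\,\Id\in\A_K$.

{\rm(b)} For every $\kappa\in(0,2)$ there are $\eps>0$ and $C_0$ such that each $A\in\A_K$ admits an $F$ for which they hold, and with $F(y)\le C_0(1+|y|)^{-4}$.
\end{lemma}

The third lemma yields singularity.

\begin{lemma}\label{le:mart}
On $[0,T]$, let $Z^n$ be continuous local martingales and $V^n$ continuous adapted increasing processes, all starting at $0$. Suppose that $Z^n\ge-V^n-\eps_n$, with constants $0\le\eps_n\to0$. If $Z^n_T\to0$ and $V^n_T\to V$ almost surely, with $\E V<\infty$, then $[Z^n]_T\to0$ in probability.
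\end{lemma}

\subsection{Main results}

\begin{theorem}\label{th:main}
Under Hypotheses \ref{H1} and \ref{H2}, the following hold almost surely.

{\rm(i)} If $d=1$, then $\mu_t$ has a density in $L^2$ for almost every $t$, and so the local time exists.

{\rm(ii)} If $d=2$ or $3$, the local time exists and $t\mapsto\Lambda_t$ is continuous in $L^{d/(d-1)}_{\rm loc}(\R^d)$. Moreover,
\begin{equation}\label{krylov}
\E\,\|\Lambda_{S_K\wedge T}\|^2_{L^{d/(d-1)}(B_R)}\le C(d,K,T,R)\,\m^2 .
\end{equation}

{\rm(iii)} Suppose that $\gamma>0$ everywhere. If $d\ge2$, then $\mu_t$ is singular for almost every $t$. If $d\ge4$, then $O_{[0,t]}$ is singular for every $t$.

{\rm(iv)} If $d\ge4$ and $h=0$, then $O_{[0,\infty)}$ vanishes on every Borel set of Hausdorff dimension less than $4$.
\end{theorem}

Thus, when $\gamma>0$ and $\mu_0\ne0$, a local time exists if and only if $d\le3$. Part (i) is a by-product, included for completeness. Krylov's estimate bounds the $L^{d/(d-1)}$ norm of the mean occupation density, while in (\ref{krylov}) the norm is inside the expectation. By Example \ref{ex:sharp}, no larger exponent is valid for all $K$. We do not know whether (iv) holds when $h\ne0$.

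For regularity up to time zero we use the condition
\begin{equation}\label{init}
\mu_0(B(x,r))\le Cr^2\qquad\text{for all }x\in\R^d,\ r>0 .
\end{equation}

\begin{theorem}\label{th:holder}
Assume Hypotheses \ref{H1}, \ref{H2} and \ref{H3}, with $d=2$ or $3$. Let $t_0>0$, or let $t_0=0$ and assume $(\ref{init})$. Almost surely, the measures $\int_{t_0}^t\alpha_s\mu_s\,ds$ have densities $L_t^x$ which are locally H\"older continuous in $(t,x)\in[t_0,\infty)\times\R^d$.

In case {\rm(a)}, the exponent up to time $S_K$ depends only on $d$ and $K$. In case {\rm(b)}, $L_t$ is a version of $\Lambda_t-\Lambda_{t_0}$, and for every $0<\theta<2-d/2$ we have on compact sets, with a random constant,
\begin{equation}\label{holder}
|L_t^x-L_s^y|\le C\big(|t-s|^\theta+|x-y|^{\theta\wedge\beta}\big).
\end{equation}
\end{theorem}

The weight $\alpha$ in case (a) is the clock used for the local time of a real semimartingale. It cannot be omitted: if $\alpha$ is a discontinuous function of $x$ alone and $t_0=0$, then $\Lambda=L/\alpha$.

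\medskip
\noindent{\bf Remark:} The main theorem of the arXiv version of \cite{DVW2} states a moment bound with any spatial exponent below $1$, including for $d=3$. In that dimension the exponent cannot exceed $1/2$. Indeed, take Super-Brownian motion with $\gamma=1$ and $\mu_0=\lambda_0$, and let $\phi_r=\phi(\cdot/r)$ with $0\ne\phi\in C_c^\infty$. Then
\[
\tfrac12\int\Delta\phi_r(x)(\Lambda_t^x-\Lambda_t^0)\,dx=\<\phi_r,\mu_t-\mu_0\>-Z_t(\phi_r).
\]
The two terms on the right have second moments $\int_0^t\|e^{s\Delta/2}\phi_r\|_2^2\,ds=O(r^5)$ and $tr^3\|\phi\|_2^2$. So the left side is of exact order $r^{3/2}$ in $L^2(\P)$. A bound $\|\Lambda_t^x-\Lambda_t^0\|_{L^2(\P)}\le C|x|^\theta$ would make it $O(r^{1+\theta})$, which forces $\theta\le1/2$. No result of \cite{DVW1,DVW2} is used below.

\medskip
Mueller and Tribe \cite{MT} and Lalley, Perkins and Zheng \cite{LPZ} studied superprocesses whose growth rate depends on their local time. We can now let the motion depend on it too. Uniqueness is not claimed.

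\begin{corollary}\label{cor}
Let $d=2$ or $3$ and let $\mu_0\in M_0(\R^d)$ satisfy $(\ref{init})$. Let $\alpha^*$, $b^*$, $g^*$, $\gamma^*$ be bounded continuous functions on $[0,\infty)$, with $\inf\alpha^*>0$ and $\gamma^*\ge0$. On some probability space there is a process satisfying Hypothesis \ref{H1}, with a locally jointly H\"older continuous local time $\Lambda$, for which $h=0$, $\nu=0$ and
\[
a_t(x)=\alpha^*(\Lambda_t^x)\Id,\quad b_t(x)=b^*(\Lambda_t^x),\quad g_t(x)=g^*(\Lambda_t^x),\quad\gamma_t(x)=\gamma^*(\Lambda_t^x).
\]
\end{corollary}

\section{Existence of the local time}\label{sec:exist}

Fix $K$ and $T$, and put $S=S_K\wedge T$. It suffices to prove Theorem \ref{th:main} up to time $S$. Constants may depend on $d$, $K$ and $T$.

We begin with an estimate on pairs of particles. It holds for every ellipticity ratio because the distance function is convex.

\begin{lemma}\label{le:pair}
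For $0<\eps\le1$, let $v(x)=(\eps^2+|x|^2)^{1/2}$ and $q_\eps=e^{-v}\big((d-1)v^{-1}+\eps^2v^{-3}\big)$. Uniformly in $\eps$,
\begin{equation}\label{pair0}
\E\int_0^S\!\!\iint q_\eps(x-y)\,\mu_s(dx)\mu_s(dy)\,ds\le C\m^2 .
\end{equation}
Consequently, when $d\ge2$,
\begin{equation}\label{pair}
\E\int_0^S\!\!\iint\frac{\mu_s(dx)\mu_s(dy)}{|x-y|}\,ds\le C\m^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $k=-e^{-v}$ is a Schwartz function with $|k|\le1$ and $|\nabla k|\le1$. Apply It\^o's formula to $|\<e_\xi,\mu_t\>|^2$ up to time $S$, take expectations, and integrate in $\xi$ against the Fourier transform of $k$. The moment bound (\ref{mass}) justifies each step. We obtain
\begin{multline*}
\E\iint k(x-y)\,(\mu_S^{\otimes2}-\mu_0^{\otimes2})(dx,dy)=k(0)\,\E\int_0^S\<\gamma_s,\mu_s\>\,ds\\
+\E\int_0^S\!\!\iint\Big(\tfrac12Q_s(x,y):D^2k(x-y)+E_s(x,y)\Big)\mu_s(dx)\mu_s(dy)\,ds .
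\end{multline*}
Here $E_s$ collects the terms containing $k$ or $\nabla k$, so that $|E_s|\le C$, and
\[
Q_s^{pq}(x,y)=a_s^{pq}(x)+a_s^{pq}(y)+\big(h_s^p(x)-h_s^p(y),\,h_s^q(x)-h_s^q(y)\big)_{\cH}.
\]
In particular $2K^{-1}\Id\le Q_s\le4K\,\Id$. Now $D^2k=e^{-v}(D^2v-\nabla v\otimes\nabla v)$, with $D^2v\ge0$ and $e^{-v}\Delta v=q_\eps$. Hence $\frac12Q_s:D^2k\ge K^{-1}q_\eps-C$. By (\ref{mass}), all the other terms are bounded by $C\m^2$, which proves (\ref{pair0}). For (\ref{pair}), let $\eps\to0$ using Fatou's lemma, and note that $|x|^{-1}\le1+e^{1-|x|}|x|^{-1}$.
\end{proof}

Define
\[
X_t(\phi)=\int_0^t\<G_s\phi,\mu_s\>\,ds=\<\phi,\mu_t-\mu_0\>-Z_t(\phi).
\]
The first expression is an ordinary integral. So, for each fixed sample point, $X_t$ is a linear functional on all of $C_b^2$. Put $\|X\|_*^2=\int|X(e_\xi)|^2(1+|\xi|^2)^{-2}d\xi$. Fourier inversion, Fubini's theorem and the Cauchy--Schwarz inequality give
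\begin{equation}\label{dual}
|(X_t-X_s)(u)|\le C\|X_t-X_s\|_*\,\|u\|_{H^2}
\end{equation}
for $u\in C_c^\infty$. By mollification, (\ref{dual}) holds for all $u\in C_c^2$.

\begin{lemma}\label{le:Hminus}
If $d=2$ or $3$, then $\E\sup_{t\le S}\|X_t\|_*^2\le C\m^2$, and $t\mapsto X_t$ is almost surely continuous on $[0,S]$ for $\|\cdot\|_*$.
\end{lemma}

\begin{proof}
Apply Doob's inequality to the real and imaginary parts of $Z(e_\xi)$. By (\ref{QV}) and (\ref{mass}),
\begin{equation}\label{doob}
\E\sup_{t\le S}|X_t(e_\xi)|^2\le C\m^2+C|\xi|^2\sum_{p=1}^d\E\int_0^S\|\<h_s^pe_\xi,\mu_s\>\|^2ds,
\end{equation}
where the norm is that of the complexification of $\cH$. Since $\|h^p_s\|_{\cH}^2\le K$, for $\tau>0$ we have
\[
\int e^{-\tau|\xi|^2}\|\<h_s^pe_\xi,\mu_s\>\|^2d\xi\le K\iint(\pi/\tau)^{d/2}e^{-|x-y|^2/4\tau}\mu_s(dx)\mu_s(dy).
\]
Multiply by $e^{-\tau}$ and integrate over $\tau>0$. On the right appears the Green kernel of $1-\Delta$, which is at most $C/|x-y|$ for $d=2,3$. Thus
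\[
\int\frac{\|\<h_s^pe_\xi,\mu_s\>\|^2}{1+|\xi|^2}\,d\xi\le C\iint\frac{\mu_s(dx)\mu_s(dy)}{|x-y|}.
\]
Also, $(1+|\xi|^2)^{-2}$ is integrable because $d\le3$. Therefore (\ref{doob}) and (\ref{pair}) give
\[
\E\int\sup_{t\le S}|X_t(e_\xi)|^2(1+|\xi|^2)^{-2}d\xi\le C\m^2 .
\]
Each $X_t(e_\xi)$ is continuous in $t$, so the continuity follows by dominated convergence.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) Let $\varpi_\eps$ be the uniform density on $[-\eps,\eps]$. Then $\varpi_\eps*\varpi_\eps\le Cq_\eps$. By (\ref{pair0}) and Fatou's lemma, almost surely $\liminf_j\|\mu_s*\varpi_{r_j}\|_2<\infty$ for almost every $s\le S$. Weak compactness in $L^2$ gives the density.

\medskip
(ii) Fix a sample point at which $X$ is bounded and continuous on $[0,S]$ for $\|\cdot\|_*$. The rest of the argument is deterministic. For $J=[s,t]\subset[0,S]$, put
\[
D_J=O_J(\R^d)+\|X_t-X_s\|_* .
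\]
Let $0\le f\in C_c^\infty(B_R)$ and $p\ge d$, and take $u$ from Lemma \ref{le:pucci}. At each time $\tau\in J$ and each point $x$, use that lemma with $A=\Gamma_\tau(x)$, and integrate against $\mu_\tau(dx)\,d\tau$. Since $p\ge2$, we have $\|u\|_{H^2}\le C\|f\|_p$. Hence, by (\ref{dual}),
\begin{align}
\<f,O_J\>&\le C\|f\|_p\,O_J(\R^d)+(X_t-X_s)(u)+K\<|u|+|\nabla u|,O_J\>\nonumber\\
&\le CD_J\|f\|_p+K\<|u|+|\nabla u|,O_J\>.\label{key}
\end{align}

Take first $p=4$. Since $W^{2,4}$ embeds in $C^1$, (\ref{key}) gives $\<f,O_J\>\le CD_J\|f\|_4$. By approximation and the positivity of $O_J$, this bound extends to all $f\in C_c(B_R)$. So $O_J$ has a density, and its norm in $L^{4/3}(B_R)$ is at most $C(R)D_J$ for every $R$.

Now take $p=d$. Since $\|u\|_{W^{1,4}}\le C\|u\|_{W^{2,d}}$, the bound just obtained, used on $B_{R+2}$, shows that the last term of (\ref{key}) is at most $CD_J\|f\|_d$. By duality,
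\begin{equation}\label{pathwise}
\|dO_J/d\lambda_0\|_{L^{d/(d-1)}(B_R)}\le C(R)\,D_J .
\end{equation}
Define $\Lambda_t^x=\liminf_jO_{[0,t]}(B(x,r_j))/\lambda_0(B(x,r_j))$ where this is finite, and $0$ elsewhere. This field is jointly measurable and satisfies (\ref{LT}). Its continuity in $t$ and the bound (\ref{krylov}) follow from (\ref{pathwise}), Lemma \ref{le:Hminus} and (\ref{mass}).

\medskip
(iii) For a finite signed measure $m$, let $m'$ be the density of its absolutely continuous part. By Lebesgue's theorem, almost every $x$ satisfies
\begin{equation}\label{leb}
r^{-d}\int\Psi\Big(\frac{y-x}r\Big)m(dy)\longrightarrow m'(x)\int\Psi\,d\lambda_0\qquad(r\to0)
\end{equation}
for all bounded Borel $\Psi$ with compact support. Apply this to $\mu_0$, $\mu_S$, $O=O_{[0,S]}$, $O^\gamma=\int_0^S\gamma_s\mu_s\,ds$ and the entries of $O^\Gamma=\int_0^S\Gamma_s\mu_s\,ds$. By Fubini's theorem, for almost every deterministic $x$, these limits hold almost surely and $\E\,O'(x)<\infty$. Fix such an $x$.

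Let $d\ge4$. Take $0\le\phi\in C_c^\infty(B_1)$, not identically zero, and put $\phi_r=\phi((\cdot-x)/r)$ with $r=r_n$. Set $Z^n_t=r^{2-d}Z_{t\wedge S}(\phi_r)$. Since $\<\phi_r,\mu_t\>\ge0$, (\ref{MP}) gives $Z^n\ge-V^n-\eps_n$ with
\[
V^n_t=Cr^{-d}O_{[0,t\wedge S]}(B(x,r)),\qquad\eps_n=r^{2-d}\<\phi_r,\mu_0\>\to0 .
\]
The limit of $V^n_T$ is a constant multiple of $O'(x)$, which is integrable. By (\ref{leb}), every term of $Z^n_T$ other than the second order one is $O(r)$. Hence, almost surely,
\[
Z^n_T\longrightarrow-\tfrac12(O^\Gamma)'(x):\int D^2\phi\,d\lambda_0=0 .
\]
Lemma \ref{le:mart} gives $[Z^n]_T\to0$ in probability. On the other hand $4-2d\le-d$, so (\ref{QV}) gives
\[
[Z^n]_T\ge r^{4-2d}\<\phi_r^2,O^\gamma\>\ge r^{-d}\<\phi_r^2,O^\gamma\>\longrightarrow(O^\gamma)'(x)\|\phi\|_2^2 .
\]
Thus $(O^\gamma)'(x)=0$ almost surely. By Fubini's theorem, $O^\gamma$ is almost surely singular. Since $\gamma>0$, so is $O$.

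For $d\ge2$ we repeat the argument in space and time. The analogue of (\ref{leb}) holds for parabolic dilations, with $r^{-d-2}$ in place of $r^{-d}$. Apply it to $m=1_{\{s\le S\}}\mu_s(dy)\,ds$, to $\gamma m$ and to $\Gamma m$. For almost every $(t,x)$ with $t>0$, the limits hold almost surely, $\E\,m'(t,x)<\infty$ and $\P(S=t)=0$. Take a nonzero $0\le\phi\in C_c^\infty((-1,1)\times B_1)$ and put $\phi_r(s,y)=\phi((s-t)/r^2,(y-x)/r)$, with $r=r_n<\sqrt t$.

Let $Z^n$ be $r^{-d}$ times the local martingale (\ref{MPt}) for $\phi_r$, stopped at $S$. Then $Z^n\ge-V^n$, where
\[
V^n_u=Cr^{-d-2}\int_0^{u\wedge S}1_{\{|s-t|<r^2\}}\,\mu_s(B(x,r))\,ds ,
\]
and $V_T^n$ tends to a multiple of $m'(t,x)$. Almost surely $\phi_r(S,\cdot)=0$ for small $r$. As $\partial_s\phi$ and $D^2\phi$ have integral zero, $Z^n_T\to0$. Lemma \ref{le:mart} gives $r^{-2d}\<\phi_r^2,\gamma m\>\to0$ in probability. Since $2d\ge d+2$, it follows that $(\gamma m)'(t,x)=0$ almost surely. So $m$ is carried by a Lebesgue null subset of $[0,\infty)\times\R^d$. For almost every $s\le S$, the section of this set at time $s$ is null and carries $\mu_s$.

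\medskip
(iv) Let $\Pi:\R^d\to\R^4$ be the projection onto the first four coordinates, and let $\widetilde O$ be the image of $O_{[0,S]}$ under $\Pi$. Since $\Pi$ does not increase dimension, it suffices to prove the claim for $\widetilde O$.

As $h=0$, the bound (\ref{doob}), which is valid in every dimension, gives $\E|X_S(e_\xi\circ\Pi)|^2\le C\m^2$ for $\xi\in\R^4$. Fix $\eps>0$. The function $(1+|\xi|^2)^{-2-\eps}$ is integrable on $\R^4$. As in (\ref{dual}), we get a random constant $C$ with
\[
|X_S(u\circ\Pi)|\le C\|u\|_{H^{2+\eps}}\qquad\text{for all }u\in C_c^\infty(\R^4).
\]
Take $f$ and $u$ as in Lemma \ref{le:pucci}, in dimension $4$ with $p=5$. Let $f_r$ and $u_r$ be their convolutions with a standard nonnegative mollifier supported in $B_r$, $r\le1$. The differential inequality survives convolution. Moreover $\|u_r\|_{C^1}\le C\|f\|_5$ and $\|u_r\|_{H^{2+\eps}}\le Cr^{-\eps}\|f\|_5$. The argument for (\ref{key}), applied to the upper left $4\times4$ block of $\Gamma$, gives
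\[
\<f_r,\widetilde O\>\le Cr^{-\eps}\|f\|_5 .
\]
Consider a union of $n$ balls of radius $r$ within a fixed bounded set. Choose $0\le f\le1$ equal to $1$ on the doubled balls and vanishing outside the tripled ones. We find that the union has $\widetilde O$-measure at most $Cr^{-\eps}(nr^4)^{1/5}$.

For every $i$, a bounded set of dimension less than $4-10\eps$ can be covered using at most $r_j^{-4+10\eps}$ balls of radius $r_j$ for each $j\ge i$. Its measure is thus at most $C\sum_{j\ge i}r_j^\eps$, and so it is zero. Let $\eps\to0$ along a sequence.
\end{proof}

\section{Joint continuity of the local time}\label{sec:holder}

In this section $d=2$ or $3$, Hypothesis \ref{H3} holds, and $t_0$ is as in Theorem \ref{th:holder}. Fix $K$, $T$ and $M>\m$. It suffices to work up to the time
\[
S=S_K\wedge T\wedge\inf\{t:\<1,\mu_t\>\ge M\}.
\]
In case (a), let $\kappa$ be given by Lemma \ref{le:profile}(a). In case (b), let $\kappa\in(d-2,2)$ be arbitrary. Fix $\kappa'\in(d-2,\kappa)$.

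We first bound the mass of small balls. The common noise acts locally as a translation, so we estimate an integral over the centre of the ball, which a translation nearly preserves.

\begin{proposition}\label{pr:mass}
For every $R$ there is almost surely a finite $C$ such that
\begin{equation}\label{ball}
\mu_t(B(x,r))\le Cr^{\kappa'}\qquad\text{for all }t\in[t_0,S],\ |x|\le R,\ r>0 .
\end{equation}
\end{proposition}

\begin{proof}
Fix an integer $n\ge2$ with $n(\kappa-\kappa')\ge d+3$, a ball $B=B(x_0,\varrho)$ and a time $s_0\ge0$. We work on the event $\{S\ge s_0\}$.

In case (a), put $U=S$ and $\bar h=0$, and take $F$ from Lemma \ref{le:profile}(a). In case (b), fix $A\in\A_K$ and $\bar h\in\cH^d$ with $\|\bar h^p\|_{\cH}^2\le K$, and take the function $F$ associated with $A$ in Lemma \ref{le:profile}(b). For $\delta\in(0,1)$ to be chosen, put
\[
U=S\wedge\inf\Big\{s\ge s_0:\ \sup_{B(x_0,4\varrho)}\big(|a_s-A|+\|h_s-\bar h\|\big)\ge\delta\Big\}.
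\]
Let $\bar\rho$ be the Gram matrix of $\bar h$. Below, $C_0$ denotes constants depending only on $d$, $K$ and $\kappa$. The constants $C$ are deterministic and independent of $r$ and $t_1$.

Let $0<r\le\varrho\wedge1$ and $s_0+r^2\le t_1\le T+2$. For $s_0\le s\le U\wedge(t_1-r^2)$ and $z\in B(x_0,3\varrho)$, put
\[
\tau=t_1-s,\qquad\psi_\tau(x)=\tau^{-\kappa/2}F(x/\sqrt\tau),\qquad Y_s(z)=\<\psi_\tau(\cdot-z),\mu_s\>.
\]
By (\ref{prof1}), $|\nabla\psi_\tau|\le C_0\psi_\tau/\sqrt\tau$ and $|D^2\psi_\tau|\le C_0\psi_\tau/\tau$. By (\ref{prof2}),
\[
-\partial_\tau\psi_\tau+\tfrac12A:D^2\psi_\tau\le-2\eps\psi_\tau/\tau .
\]
In case (a) we use this with $A=a_s(x)$ at every point. In case (b) we replace $(a_s,h_s)$ by $(A,\bar h)$. The error is at most $\delta$ on $B(x_0,4\varrho)$, and outside that ball $\psi_\tau(\cdot-z)\le C\tau$.

In both cases, (\ref{MPt}) shows that the drift of $Y=Y_s(z)$ is at most
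\[
\tfrac12\bar\rho:D^2Y+(-2\eps+C_0\delta+C\sqrt\tau)\,Y/\tau+C ,
\]
with derivatives taken in $z$. Likewise, the derivative of its quadratic variation is at most
\begin{align*}
&C\tau^{-\kappa/2}Y+\Big(\|\bar h\cdot\nabla Y\|_{\cH}+(C_0\delta+C\sqrt\tau)Y/\sqrt\tau+C\sqrt\tau\Big)^2\\
&\qquad\le\nabla Y\cdot\bar\rho\,\nabla Y+(C_0\delta+C\sqrt\tau)\,Y^2/\tau+C\tau^{-\kappa/2}Y+C\tau .
\end{align*}
By It\^o's formula, the drift of $Y^n$ is therefore at most
\[
\tfrac12\bar\rho:D^2(Y^n)+(-2n\eps+C_0n^2\delta+C\sqrt\tau)\,Y^n/\tau+C\tau^{-\kappa/2}Y^{n-1}+C\tau Y^{n-2}.
\]
Choose $\delta$ so that $C_0n^2\delta\le\eps$. This choice does not depend on $B$, $s_0$, $A$ or $\bar h$. Since $\kappa<2$, Young's inequality bounds the sum of the last two terms by $2\eps Y^n/\tau+C\tau^{-\kappa/2}$.

Take $0\le\zeta\in C_c^\infty(B(x_0,3\varrho))$ equal to $1$ on $B(x_0,2\varrho)$, and put
\[
\chi=\zeta^{2n+2},\qquad\Theta_s=\int\chi(z)\,Y_s(z)^n\,dz .
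\]
We have $\frac12|\bar\rho:D^2\chi|\le C\zeta^{2n}\le\eps\chi/\tau+C\tau^n$ and $Y\le C/\tau$. Integration by parts then gives
\[
\int\chi\,\tfrac12\bar\rho:D^2(Y^n)\,dz\le\eps\Theta_s/\tau+C .
\]
As $2n\eps\ge4\eps$, the drift of $Y^n$, integrated against $\chi$, is at most $C\tau^{-1/2}\Theta_s+C\tau^{-\kappa/2}$.

Multiplying $Y^n$ by $e^{2C\sqrt\tau}$ removes the first of these two terms, and the second is integrable in time. All martingales involved have bounded quadratic variation. Taking expectations for each $z$ and then integrating, we get
\begin{equation}\label{Theta}
\E[\Theta_V;\,S\ge s_0]\le C+C\,\E[\Theta_{s_0};\,S\ge s_0]
\end{equation}
for every stopping time $V$ with $s_0\le V\le U\wedge(t_1-r^2)$ on $\{S\ge s_0\}$.

The right side of (\ref{Theta}) is bounded if $t_1\ge s_0+\sigma$ for a fixed $\sigma>0$. It is also bounded if $s_0=0$ and (\ref{init}) holds, because $\psi_\tau(x)\le C_0|x|^{-\kappa}$ and $\kappa<2$. In this second situation we put $\sigma=0$.

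Suppose that $\mu_s(B(x,r))\ge r^{\kappa'}$ for some $x\in B$ and $s\in[s_0+\sigma,U]$. Choose $t_1\in s_0+r^2\mathbb N$ with $r^2\le t_1-s\le2r^2$. Then $Y_s\ge C^{-1}r^{\kappa'-\kappa}$ on $B(x,r)$, so $\Theta_s\ge C^{-1}r^{-3}$. For each $t_1$, apply (\ref{Theta}) at the first time $\Theta$ reaches this level. There are $O(r^{-2})$ values of $t_1$, and hence
\begin{equation}\label{bad1}
\P\big(\mu_s(B(x,r))\ge r^{\kappa'}\text{ for some }x\in B,\ s\in[s_0+\sigma,U]\big)\le Cr .
\end{equation}
The Borel--Cantelli lemma along $r=r_j$ gives (\ref{ball}) on $[s_0+\sigma,U]\times B$.

This settles case (a). In case (b), let $(x_0,\varrho,s_0,\sigma,A,\bar h)$ range over a countable dense set of parameters, allowing $s_0=\sigma=0$ when $t_0=0$. Since $a$ and $h$ are continuous, each point of $[t_0,S]\times\overline{B_R}$ has a relative neighbourhood inside one of the sets $[s_0+\sigma,U]\times B$. Compactness completes the proof.
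\end{proof}

\begin{proof}[Proof of Theorem \ref{th:holder}]
Write $\Gamma=\alpha\Gamma^0$. In case (a) we have $\Gamma^0=\Id$, and we put $\beta=1$. For $J=[s,t]\subset[t_0,S]$, let $L_J=\int_J\alpha_u\mu_u\,du$. Fix
\[
0<\theta<\theta_0:=(2-d+\kappa')/2<1 .
\]
In case (b), $\theta_0$ can be taken arbitrarily close to $2-d/2$. It therefore suffices to prove (\ref{holder}) on $[t_0,S]\times B_R$ for this $\theta$. Constants $C$ may now be random, but they do not depend on $J$ or on the scale $r=r_j$.

\medskip
\noindent{\it Step 1: decomposition into scales.}
Take a real even Schwartz function $\eta$ whose Fourier transform equals $1$ on $B_1$ and vanishes outside $B_2$. Put $\eta_j=r^{-d}\eta(\cdot/r)$ and $w_j=\eta_{j+1}-\eta_j$. Define
\[
R_j=R+1+2\sum_{i\ge j}\sqrt{r_i},\qquad\Sigma_j=r_j^2+\sup_{|x|\le R_j}|L_J*\eta_j(x)| .
\]
For any finite positive measure $m$, a covering by balls of radius $r$ gives
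\begin{equation}\label{tail}
\int\Big(1+\frac{|y-x|}r\Big)^{-40}m(dy)\le C\sup_{|y-x|\le\sqrt r}m(B(y,r))+r^{20}m(\R^d).
\end{equation}

Let $\vartheta\ge0$ be a Schwartz function with $\vartheta\ge1$ on $B_1$ and with Fourier transform supported in $B_1$. Put $\vartheta_j=r^{-d}\vartheta(\cdot/r)$. Then $\vartheta_j=\eta_j*\vartheta_j$, so
\[
L_J(B(y,r))\le r^d\,(L_J*\eta_j)*\vartheta_j(y).
\]
Since $|L_J*\eta_j|\le Cr^{-d}$ everywhere and $\vartheta$ decays rapidly, it follows that
\begin{equation}\label{occ}
O_J(B(y,r))\le KL_J(B(y,r))\le Cr^d\,\Sigma_j\qquad\text{for }|y|\le R_j-\sqrt r .
\end{equation}

\noindent{\it Step 2: a Tanaka formula at one scale.}
The Fourier transform of $w_0$ is supported in $\{1\le|\xi|\le4\}$. So for each $A\in\A_K$ there is a Schwartz function $\Phi_A$ with $\frac12A:D^2\Phi_A=w_0$. These functions and their derivatives in $A$ form a bounded subset of the Schwartz space. For $|x|\le R_{j+1}$, put
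\[
A_u=r^{-2}\int_{u-r^2}^u\Gamma^0_{(v\vee0)\wedge S}(x)\,dv,\qquad\phi_u(y)=r^{2-d}\,\Phi_{A_u}\Big(\frac{y-x}r\Big).
\]
This test function is adapted. Let $N$ be the associated martingale (\ref{MPt}), stopped at $S$.

For $u\le S$ and all $y$, Hypothesis \ref{H3} and the boundedness of $\Gamma^0$ give
\[
|\partial_uA_u|\le Cr^{\beta-2},\qquad|\Gamma^0_u(y)-A_u|\le Cr^\beta(1+|y-x|/r).
\]
Therefore
\[
\big|\partial_u\phi_u(y)+G_u\phi_u(y)-\alpha_u(y)w_j(y-x)\big|\le Cr^{\beta-d}(1+|y-x|/r)^{-40}.
\]
Insert this in (\ref{MPt}). We bound the error by (\ref{tail}) and (\ref{occ}), and the two boundary terms by (\ref{tail}) and (\ref{ball}). The result is
\begin{equation}\label{scale}
|L_J*w_j(x)|\le Cr^\beta\Sigma_j+Cr^{2\theta_0}+|N_t-N_s| .
\end{equation}
In the common noise term of (\ref{QV}), bound one factor of the square by (\ref{ball}) and the time integral of the other by (\ref{occ}). This gives
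\begin{equation}\label{scaleQV}
[N]_t-[N]_s\le Cr^{4-2d}\,r^d\Sigma_j+Cr^{2-2d}\,r^{\kappa'}r^d\Sigma_j\le Cr^{2\theta_0}\Sigma_j .
\end{equation}

\noindent{\it Step 3: the martingales.}
Put $\epsilon=\theta_0-\theta$, and fix $x$ and $s$. By the exponential martingale inequality, for each $v>0$,
\[
\P\big(\exists\,t\ge s:\ |N_t-N_s|\ge r^{-\epsilon}\sqrt v,\ [N]_t-[N]_s\le2v\big)\le2\exp(-r^{-2\epsilon}/4).
\]
Also $[N]_T$ is at most a deterministic multiple of $r^{-4}$. Sum over the $O(j+1)$ relevant values $v=2^kr^4$, over $x\in r^8\mathbb Z^d$ with $|x|\le R_{j+1}$, and over $s\in t_0+r^8\mathbb Z$ with $t_0\le s\le T$. Outside an event whose probability is summable in $j$, we get
\begin{equation}\label{bad2}
|N_t-N_s|\le r^{-\epsilon}\big([N]_t-[N]_s+r^4\big)^{1/2}
\end{equation}
for all these grid points and all $t\ge s$. By (\ref{scaleQV}), the right side is at most $Cr^\theta\Sigma_j^{1/2}$.

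For general $x$ and $s$, round the coordinates of $x$ towards zero and round $s$ up to the grid. This shrinks $J$, possibly to the empty set, so (\ref{occ}) remains valid with the same $\Sigma_j$. It changes $L_J*w_j(x)$ by at most $Cr^4$. By (\ref{scale}) and the Borel--Cantelli lemma, almost surely, for all $J$ and all large $j$,
\begin{equation}\label{rec}
\sup_{|x|\le R_{j+1}}|L_J*w_j(x)|\le C\big(r_j^\beta\,\Sigma_j+r_j^\theta\,\Sigma_j^{1/2}+r_j^{2\theta}\big).
\end{equation}
After enlarging $C$, this holds for all $j\ge0$.

\medskip
\noindent{\it Step 4: iteration.}
From (\ref{rec}) we get $\Sigma_{j+1}^{1/2}\le(1+Cr_j^\beta)\Sigma_j^{1/2}+Cr_j^\theta$. Hence
\[
\Sigma_j\le C(\Sigma_i+r_i^{2\theta})\qquad\text{for }j\ge i .
\]
By (\ref{tail}) and (\ref{ball}), $\Sigma_i\le r_i^2+C|J|r_i^{\kappa'-d}$. The choice $i=0$ gives $\Sigma_j\le C$ for all $j$. Choosing $r_i^2$ comparable to $|J|$ gives $\limsup_j\Sigma_j\le C|J|^\theta$.

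The right side of (\ref{rec}) is now at most $Cr_j^{\theta\wedge\beta}$. So $L_J*\eta_j$ converges uniformly on $B_R$. Its limit is a continuous density of $L_J$ there, bounded by $C|J|^\theta$. This is the estimate in time.

Finally, $w_j=w_j*\eta_{j+2}$, which gives $|\nabla(L_J*w_j)|\le Cr_j^{\theta\wedge\beta-1}$ on $B_R$. For $x,y\in B_R$, the values of the density at $x$ and $y$ therefore differ by at most
\[
C|x-y|+C\sum_jr_j^{\theta\wedge\beta}\min(1,|x-y|/r_j)\le C|x-y|^{\theta\wedge\beta}.\qedhere
\]
\end{proof}

\noindent{\bf Remark:} In case (a) with $t_0=0$, the constants above are random only through the last index $j$ at which the event in (\ref{bad1}) occurs or (\ref{bad2}) fails. Our bounds on these probabilities depend only on $d$, $K$, $M$, $T$, $R$ and $\mu_0$. In view of (\ref{mass}), the H\"older norms of $L$ on a compact set form a tight family over all such solutions having the same $\mu_0$ and the same $K$, with $S_K=\infty$.

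\begin{proof}[Proof of Corollary \ref{cor}]
Let $\Xi$ be the inverse of $u\mapsto\int_0^u\alpha^*(v)\,dv$. It is Lipschitz, and $\Xi'=1/(\alpha^*\circ\Xi)$.

We construct $\mu^n$ successively on the intervals $(k/n,(k+1)/n]$. Given the past, let $L^n_{k/n}$ be the continuous density provided by case (a) of Theorem \ref{th:holder}. Compose each of $\alpha^*$, $b^*$, $g^*$, $\gamma^*$ with $\Xi(L^n_{k/n})$, and convolve with a nonnegative mollifier supported in $B_{1/n}$. On the next interval, run the ordinary Dawson--Watanabe superdiffusion \cite{P02} with these smooth bounded coefficients. All the $\mu^n$ satisfy Hypotheses \ref{H1}, \ref{H2} and \ref{H3}(a), with a common $K$ and $S_K=\infty$.

By the preceding remark, $(L^n)$ is tight in $C([0,\infty)\times\R^d)$. By (\ref{mass}) and Burkholder's inequality, $\E|\<\phi,\mu^n_t-\mu^n_s\>|^4\le C|t-s|^2$ on bounded time intervals, for each $\phi\in C_b^2$. Applying (\ref{MP}) to smooth cutoffs of $\R^d\setminus B_R$, together with the inequalities of Gronwall and Doob, shows that no mass escapes to infinity, uniformly in $n$. So $(\mu^n)$ is tight in $C([0,\infty),M_0(\R^d))$.

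Pass to a subsequence and a Skorokhod representation with $(\mu^n,L^n)\to(\mu,L)$ almost surely. The coefficients converge boundedly and locally uniformly to $\alpha^*(\Xi(L))$, $b^*(\Xi(L))$, $g^*(\Xi(L))$ and $\gamma^*(\Xi(L))$. The bound (\ref{mass}) gives uniform integrability. Hence $\mu$ satisfies (\ref{MP}) and (\ref{QV}) with these coefficients, in the usual augmentation of the filtration of $(\mu,L)$.

The identity defining $L^n$ also passes to the limit, and gives
\[
d_tL_t^x\,dx=\alpha^*(\Xi(L_t^x))\,\mu_t(dx)\,dt .
\]
Divide by $\alpha^*(\Xi(L))$ and use the chain rule to get $\mu_t(dx)\,dt=d_t\Xi(L_t^x)\,dx$. Thus $\Lambda=\Xi(L)$ is the local time of $\mu$. It is locally H\"older continuous by Theorem \ref{th:holder}.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Lemma \ref{le:pucci}}

Solve $\mathcal M(D^2v)=f$ in $B_{R+4}$ with zero boundary values. Then $\frac12A:D^2v\ge f$ for every $A\in\A_K$. By (\ref{W2p}),
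\[
\|v\|_{L^\infty(B_{R+4})}+\|v\|_{W^{2,p}(B_{R+3})}\le C\|f\|_p .
\]
The function $f$ vanishes on every unit ball centred in the shell $\{R+1\le|x|\le R+2\}$. On such a ball, use the second bound of (\ref{W2p}) with exponent $2d$, followed by Morrey's inequality. This gives $|\nabla v|\le C\|f\|_p$ on the shell.

Take $0\le\chi\in C_c^\infty(B_{R+2})$ equal to $1$ on $B_{R+1}$, and put $u=\chi v$. Then $\chi f=f$. The terms of $D^2u$ containing derivatives of $\chi$ are supported in the shell, where they are bounded by $C\|f\|_p$. \qed

\subsection{Proof of Lemma \ref{le:profile}}

Write $\mathcal R=(-y\cdot\nabla F-A:D^2F)/F$. For each function below, (\ref{prof1}) follows by direct differentiation, so it remains to bound $\mathcal R$ from below.

(a) For $d=2$, take $F=(1+|y|^2/K)^{-1/2}$. With $v=|y|^2/(K+|y|^2)$ and $\alpha'=\alpha/K\in[K^{-2},1]$,
\[
\mathcal R=v+\alpha'(1-v)(2-3v)\ge\alpha'(2-4v+3v^2)\ge\tfrac23K^{-2}.
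\]
Any positive $\kappa<\frac23K^{-2}$ will do.

For $d=3$, let $F_1(y)=\int_0^1e^{-Ku^2|y|^2}du$. Then $F_1\le1$, $F_1$ is comparable to $(1+|y|)^{-1}$, and $|\nabla F_1|\le CF_1/(1+|y|)$. Integrating in $u$, we find
\[
y\cdot\nabla F_1=e^{-K|y|^2}-F_1,\qquad\Delta F_1=-2Ke^{-K|y|^2}.
\]
Take $F=F_1^{1+\delta}$ with $0<\delta<1$. For $\alpha\in[K^{-1},K]$ we get
\[
\mathcal R\ge(1+\delta)\Big(1+e^{-K|y|^2}-C_1\delta(1+|y|)^{-2}\Big),\qquad C_1=C_1(K).
\]
Choose $\varrho$ with $C_1(1+\varrho)^{-2}\le\frac14$, and then $\delta$ with $C_1\delta\le e^{-K\varrho^2}$. Treating $|y|\le\varrho$ and $|y|>\varrho$ separately gives $\mathcal R\ge(1+\delta)(1-\delta/4)>1$. Any $\kappa$ strictly between $1$ and this number will do.

(b) Take $F(y)=(1+y\cdot A^{-1}y/2m)^{-m}$ with $m\ge2$. A linear change of variables reduces the computation to $A=\Id$. With $v=|y|^2/(2m+|y|^2)$,
\[
\mathcal R=d-(d+2)v+2(m+1)v^2\ge d-\frac{(d+2)^2}{8(m+1)}.
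\]
This exceeds $\kappa$ for large $m$, because $\kappa<2\le d$. \qed

\subsection{Proof of Lemma \ref{le:mart}}

Fix $c>0$ and let $T_n=T\wedge\inf\{t:V^n_t\ge c\}$. Stopped at $T_n$, the process $Z^n$ is bounded below by $-c-\eps_n$, so it is a supermartingale. Its negative part satisfies
\[
\E(Z^n_{T_n})^-\le(c+\eps_n)\,\P(V^n_T\ge c)+\E\big[|Z^n_T|\wedge(c+\eps_n)\big].
\]
The upper limit of the right side is at most $c\,\P(V\ge c)$. For $\delta>0$, the maximal inequalities for a supermartingale starting at $0$ give
\[
\delta\,\P\Big(\sup_{t\le T_n}|Z^n_t|\ge\delta\Big)\le2\,\E(Z^n_{T_n})^- .
\]
Therefore
\[
\limsup_n\P\Big(\sup_{t\le T}|Z^n_t|\ge\delta\Big)\le(1+2c/\delta)\,\P(V\ge c).
\]
The right side tends to $0$ as $c\to\infty$, because $V$ is integrable. So $Z^n\to0$ uniformly in probability. For continuous local martingales, this is equivalent to $[Z^n]_T\to0$ in probability. \qed

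\begin{thebibliography}{99}\small

\bibitem{AL} R. J. Adler and M. Lewin, \emph{Local time and Tanaka formulae for super Brownian and super stable processes}, Stochastic Process. Appl. 41 (1992), 45--67.

\bibitem{BKR} V. I. Bogachev, N. V. Krylov and M. R\"ockner, \emph{On regularity of transition probabilities and invariant measures of singular diffusions under minimal conditions}, Comm. Partial Differential Equations 26 (2001), 2037--2080.

\bibitem{CC} L. A. Caffarelli and X. Cabr\'e, \emph{Fully Nonlinear Elliptic Equations}, Amer. Math. Soc., 1995.

\bibitem{CHY} Z. Cheng, J. Hong and D. Yao, \emph{Occupation times for superprocesses in random environments}, arXiv:2511.04535.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. 57 (2004), 987--1014.

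\bibitem{DH} D. A. Dawson and K. J. Hochberg, \emph{The carrying dimension of a stochastic measure diffusion}, Ann. Probab. 7 (1979), 693--703.

\bibitem{DIP} D. A. Dawson, I. Iscoe and E. A. Perkins, \emph{Super-Brownian motion: path properties and hitting probabilities}, Probab. Theory Related Fields 83 (1989), 135--205.

\bibitem{DVW1} D. A. Dawson, J. Vaillancourt and H. Wang, \emph{Tanaka formula and local time for a class of interacting branching measure-valued diffusions}, arXiv:1905.02132.

\bibitem{DVW2} D. A. Dawson, J. Vaillancourt and H. Wang, \emph{Joint H\"older continuity of local time for a class of interacting branching measure-valued diffusions}, arXiv:1910.03049.

\bibitem{DR} G. De Philippis and F. Rindler, \emph{On the structure of $\mathcal A$-free measures and applications}, Ann. of Math. 184 (2016), 1017--1039.

\bibitem{Es} L. Escauriaza, \emph{$W^{2,n}$ a priori estimates for solutions to fully non-linear equations}, Indiana Univ. Math. J. 42 (1993), 413--423.

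\bibitem{EK} S. N. Ethier and S. M. Krone, \emph{Comparing Fleming--Viot and Dawson--Watanabe processes}, Stochastic Process. Appl. 60 (1995), 171--190.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, 1983.

\bibitem{GRS} A. Guerra, B. Rai\c{t}\u{a} and M. Schrecker, \emph{Compensation phenomena for concentration effects via nonlinear elliptic estimates}, Ars Inveniendi Analytica (2024), Paper No.~1.

\bibitem{Is} I. Iscoe, \emph{Ergodic theory and a local occupation time for measure-valued critical branching Brownian motion}, Stochastics 18 (1986), 197--243.

\bibitem{KPV} S. Kamin, L. A. Peletier and J. L. V\'azquez, \emph{On the Barenblatt equation of elasto-plastic filtration}, Indiana Univ. Math. J. 40 (1991), 1333--1362.

\bibitem{KS} N. Konno and T. Shiga, \emph{Stochastic partial differential equations for some measure-valued diffusions}, Probab. Theory Related Fields 79 (1988), 201--225.

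\bibitem{Kro} S. M. Krone, \emph{Local times for superdiffusions}, Ann. Probab. 21 (1993), 1599--1623.

\bibitem{Kry} N. V. Krylov, \emph{Controlled Diffusion Processes}, Springer, 1980.

\bibitem{LPZ} S. P. Lalley, E. A. Perkins and X. Zheng, \emph{A phase transition for measure-valued SIR epidemic processes}, Ann. Probab. 42 (2014), 237--310.

\bibitem{LX} Z. Li and J. Xiong, \emph{Continuous local time of a purely atomic immigration superprocess with dependent spatial motion}, arXiv:0802.0926.

\bibitem{MR} S. M\'el\'eard and S. Roelly, \emph{Interacting measure branching processes. Some bounds for the support}, Stochastics Stochastics Rep. 44 (1993), 103--121.

\bibitem{MT} C. Mueller and R. Tribe, \emph{A phase diagram for a stochastic reaction diffusion system}, Probab. Theory Related Fields 149 (2011), 561--637.

\bibitem{P92} E. A. Perkins, \emph{Measure-valued branching diffusions with spatial interactions}, Probab. Theory Related Fields 94 (1992), 189--245.

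\bibitem{P02} E. A. Perkins, \emph{Dawson--Watanabe superprocesses and measure-valued diffusions}, Lecture Notes in Math. 1781, Springer, 2002.

\bibitem{Su} S. Sugitani, \emph{Some properties for the measure-valued branching diffusion processes}, J. Math. Soc. Japan 41 (1989), 437--462.

\bibitem{W} H. Wang, \emph{A class of measure-valued branching diffusions in a random medium}, Stochastic Anal. Appl. 16 (1998), 753--786.

\end{thebibliography}

\end{document}
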